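\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,bm,enumitem,titlesec,hyperref}
\newcommand{\periodafter}[1]{#1.}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{\periodafter}
\setlist{noitemsep,leftmargin=*}
\setlist[enumerate]{label=\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Pst}{\mathcal P^2_*}
\newcommand{\dd}{\mathrm d}
\newcommand{\Zb}{\overline Z}
\newcommand{\Bup}{B_\uparrow}
\newcommand{\phia}{\phi_{\mathrm a}}
\newcommand{\gt}{\bm\sigma^*}
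\newcommand{\G}{\bm G}
\newcommand{\X}{\bm X}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1.}}

\title{A Short Proof of the Bethe Formula for Planted Factor Graphs\\ at Positive Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Panagiotou and Pasch determined the quenched free entropy of sparse planted factor graphs with bounded positive weights, under a balance and a convexity assumption. From it they derived the limits of the relative entropy and the mutual information, and located the condensation threshold. We give a short, self-contained proof of these four theorems under the same assumptions.

We replace the planted graph by a Poisson observation of the ground truth, whose relative entropy with respect to the null model obeys a chain rule and an exact differentiation formula. Ordinary factors, interpolating factors and pins are all observations of this kind, and the Bethe formula follows from the two identities and a telescoping sum of entropies. The error term improves to $\cO(n^{-1/3})$, uniformly in the model. We also bound the gap between the annealed and the quenched free entropy of the null model from above, linearly in the limiting relative entropy.
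\end{abstract}

\section{Introduction}
Color $n$ vertices independently with $q$ colors and hide the coloring. Then draw about $dn/2$ random edges, where a pair of equally colored vertices is less likely than any other pair by a factor $e^{-\beta}$. This is the \emph{teacher-student model}, or \emph{planted model}, for the Potts antiferromagnet. In the corresponding \emph{null model} the edges are uniformly random.

\topic{Inference and Condensation}
How much does the planted graph reveal about the coloring? How far apart are the two models? Up to which degree $d$ does the partition function of the null model match its expectation on the exponential scale? Coja-Oghlan, Krzakala, Perkins and Zdeborov\'a \cite{CKPZ} showed that one quantity answers all three questions, namely the expected logarithm of the partition function of the planted graph, and that this quantity is given by the Bethe formula of the cavity method. Panagiotou and Pasch \cite{PP} removed the symmetry and concavity assumptions of \cite{CKPZ}, admitted non-uniform ground truths, and obtained a polynomial rate of convergence that is uniform in the model. Both proofs are long.

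\topic{Our Contribution}
We prove the main theorem of \cite{PP}, and the three theorems derived from it, from textbook facts. We keep the plan of \cite{CKPZ}, which is to pin a few variables, to interpolate for the lower bound, and to add a variable for the upper bound. Three choices remove most of the work needed to carry it out.
\begin{itemize}
\item We let the number of planted factors depend slightly on the ground truth. The graph becomes a Poisson process, and the graph on $n+1$ variables restricts exactly to a graph on $n$ variables. Comparing two ensembles then means subtracting two measures. The couplings of graphs, factor counts and pins in \cite{PP} are not needed.
\item We work with the true posterior and with a relative entropy in place of the Gibbs measure and the free entropy. By Jensen's inequality this costs $\cO(1)$ in total. It replaces the auxiliary Nishimori ground truth, the contiguity estimates and the continuity in the ground truth.
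\item We evaluate every increment under the \emph{null} law of the new factors. Their neighbors are then uniform and independent of everything else, so the empirical distribution of the marginals appears directly. Conditional and reweighted marginal distributions, and Wasserstein estimates between them, do not occur.
\end{itemize}
The Bethe formula is proved in Sections \ref{sec:outline} to \ref{sec:bethe}, without any concentration result for free entropies or overlaps. The other three theorems follow in Section \ref{sec:rest}.

\subsection{Factor Graphs}
Fix integers $q,k\ge1$ and a law $\gamma^*$ on $[q]=\{1,\dots,q\}$. A \emph{factor graph} on the variables $[n]$ is a list $G=(v_a,\psi_a)_{a\in[m]}$ of neighborhoods $v_a\in[n]^k$ and weights $\psi_a:[q]^k\to\R_{>0}$. For $\sigma\in[q]^n$ and a tuple $v$ of variables let $\sigma_v=(\sigma_{v_1},\sigma_{v_2},\dots)$. The weight of $\sigma$, the partition function and the free entropy are
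\[
\psi_G(\sigma)=\prod_{a\in[m]}\psi_a(\sigma_{v_a}),\qquad
Z(G)=\sum_{\sigma}\gamma^{*\otimes n}(\sigma)\psi_G(\sigma),\qquad
\phi(G)=\frac1n\ln Z(G).
\]
The \emph{Gibbs sample} $\bm\sigma_G$ equals $\sigma$ with probability $\gamma^{*\otimes n}(\sigma)\psi_G(\sigma)/Z(G)$.

\subsection{Random Factor Graphs}
Fix $\psi_\downarrow\in(0,1/q)$, $\psi_\uparrow=1/\psi_\downarrow$ and $d_\uparrow>0$. A model consists of a random weight $\bm\psi:[q]^k\to[\psi_\downarrow,\psi_\uparrow]$ with law $p$, a law $\gamma^*\ge\psi_\downarrow$ and a degree $d\in[0,d_\uparrow]$. Let $\gamma_\sigma$ be the vector of relative color frequencies of $\sigma$, and let
\[
\Zb(x)=\sum_{\tau\in[q]^k}\E[\bm\psi(\tau)]\prod_{j\in[k]}x(\tau_j),\qquad x\in\R^q.
\]
Let $R$ be the law of $(\bm v,\bm\psi)$, where $\bm v\in[n]^k$ is uniform and independent of $\bm\psi$. Then $\E[\bm\psi(\sigma_{\bm v})]=\Zb(\gamma_\sigma)$, so
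\[
\rho_\sigma(v,\psi)=\psi(\sigma_v)/\Zb(\gamma_\sigma)
\]
is a probability density with respect to $R$. The null model $\G_m$ has $m$ independent factors with law $R$. The teacher-student model $\G^*_m(\sigma)$ has $m$ independent factors with density $\rho_\sigma$. Finally, let the ground truth $\gt\sim\gamma^{*\otimes n}$ and the factor count $\bm m\sim\Po(dn/k)$ be independent, and write
\[
\G=\G_{\bm m},\qquad \G^*_m=\G^*_m(\gt),\qquad \G^*=\G^*_{\bm m}(\gt).
\]
Throughout, the positive constants $c$, $C$ and those implicit in $\cO(\cdot)$ depend only on $(q,k,\psi_\downarrow,d_\uparrow)$, and may change from line to line. All bounds hold for every $n\ge1$.

\section{Free Entropy, Relative Entropy and Mutual Information}
The four theorems in this section are Theorems 2.3 to 2.6 of \cite{PP}. There the exponent in the error term is an unspecified constant below $1/4$.

\subsection{Assumptions on the Model}
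Let $\Lambda(x)=x\ln x$, let $\xi$ be the maximum of $\Zb$ over the laws on $[q]$, and let $\Pst$ be the set of distributions $\pi$ of a random law on $[q]$ with mean $\gamma^*$. For $\pi,\pi'\in\Pst$ take independent $\bm\psi\sim p$, uniform $\bm h\in[k]$, $\bm\gamma_1,\dots,\bm\gamma_k\sim\pi$ and $\bm\gamma'\sim\pi'$. We define the random \emph{message} $\bm u_\pi:[q]\to\R_{>0}$ and the factor term by
\[
\bm u_\pi(z)=\sum_{\tau:\,\tau_{\bm h}=z}\bm\psi(\tau)\prod_{j\ne\bm h}\bm\gamma_j(\tau_j),\qquad
F(\pi',\pi)=\E\Big[\Lambda\Big(\sum_z\bm\gamma'(z)\bm u_\pi(z)\Big)\Big].
\]
We abbreviate $F(\pi)=F(\pi,\pi)=\E[\Lambda(\sum_\tau\bm\psi(\tau)\prod_j\bm\gamma_j(\tau_j))]$. The assumptions are
\begin{align}
&\Zb(\gamma^*)=\xi,\tag{\bf BAL}\\
&F(\pi')+(k-1)F(\pi)\ge kF(\pi',\pi)\quad\text{for all }\pi,\pi'\in\Pst.\tag{\bf POS}
\end{align}
Together with the bounds on $\bm\psi$ and $\gamma^*$ they form the condition $(p,\gamma^*)\in\mathfrak A$ of \cite{PP}. They are in force from now on.

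\subsection{The Free Entropy of the Planted Model}
Let $\bm d\sim\Po(d)$ and let $\bm u_1,\bm u_2,\dots$ be copies of $\bm u_\pi$, all independent. The variable term, the Bethe free entropy and its supremum are
\[
V(\pi)=\E\Big[\xi^{-\bm d}\Lambda\Big(\sum_z\gamma^*(z)\prod_{a\le\bm d}\bm u_a(z)\Big)\Big],\qquad
B(\pi)=V(\pi)-\frac{d(k-1)}{k\xi}F(\pi),\qquad
\Bup(d)=\sup_{\pi\in\Pst}B(\pi).
\]
The main theorem is the following.
\begin{theorem}\label{thm:bethe}
We have $\E[\phi(\G^*)]=\Bup(d)+\cO(n^{-1/3})$.
\end{theorem}

\subsection{The Information-Theoretic Threshold}
Let $D(\cdot\|\cdot)$ denote the relative entropy, let $\phia(d)=\frac dk\ln\xi$ be the annealed free entropy, and let $\Delta(d)=\Bup(d)-\phia(d)$.
\begin{theorem}\label{thm:dkl}
We have $\frac1nD(\gt,\G^*\|\bm\sigma_{\G},\G)=\Delta(d)+\cO(n^{-1/3})$. The function $\Delta$ is non-negative and non-decreasing.
\end{theorem}

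\subsection{The Condensation Threshold}
Let $\phi_{\mathrm q\uparrow}(d)$ and $\phi_{\mathrm q\downarrow}(d)$ be the upper and the lower limit of $\E[\phi(\G)]$ as $n\to\infty$.
\begin{theorem}\label{thm:cond}
There exist $c,C>0$ such that the following holds.
\begin{enumerate}
\item We have $c\Delta(d)^2-Cn^{-2/3}\le\phia(d)-\E[\phi(\G)]\le C\Delta(d)+Cn^{-1/3}$. In particular, if $\Delta(d)=0$ then $\E[\phi(\G)]=\phia(d)+\cO(n^{-1/3})$.
\item We have $\phia(d)-\phi_{\mathrm q\uparrow}(d)\ge c\sup_{d'\in[0,d]}(\Bup(d')-\phi_{\mathrm q\downarrow}(d'))^2$.
\end{enumerate}
\end{theorem}
The upper bound in Part a) is stated in \cite{PP} only for $\Delta(d)=0$. We use it for Part b), where the upper and the lower limit may be attained along different subsequences.

\subsection{The Mutual Information}
The last theorem concerns the mutual information $I$ of the ground truth and the planted graph.
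\begin{theorem}\label{thm:mi}
With $\bm\tau\sim\gamma^{*\otimes k}$ independent of $\bm\psi$ we have
\[
\frac1nI(\gt,\G^*)=\frac d{k\xi}\E[\Lambda(\bm\psi(\bm\tau))]-\Bup(d)+\cO(n^{-1/3}).
\]
\end{theorem}

\subsection{Extensions and Related Work}
One factor changes $\ln Z$ by at most $\ln\psi_\uparrow$. Hence Theorem \ref{thm:bethe} holds for any other factor count $\bm m'$ independent of $\gt$, with the additional error $\cO(\E|\bm m'-\bm m|/n)$. For classes of models that satisfy {\bf POS}, and for the passage to simple hypergraphs, we refer to \cite{PP}.

\topic{Related Work}
The combination of pinning, interpolation \cite{Guerra,FL,PT} and the Aizenman--Sims--Starr scheme \cite{ASS} is due to \cite{CKPZ}, and it is also the basis of \cite{CHLMPP,PP}. Closest to our setting is the work of Dominguez and Mourrat \cite{DM1,DM2} on the block model with two communities. They already use a Poissonized model, its exact posterior and side observations indexed by a measure. Their route to the variational formula goes through the multi-overlap concentration theorem of Barbier and Panchenko \cite{BP}. They credit unpublished notes of Barbier and Panchenko, which we have not seen, with a more direct proof for the disassortative two-community model. Adaptive interpolation has been carried out for a censored block model over the erasure channel \cite{BCM}, and it also requires overlap concentration. The exact likelihood ratio of planted factor graphs is studied in \cite{MSS}.

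\topic{Sources of the Tools}
Lemma \ref{lem:calculus}b) is a version of the relation between information and estimation in Poisson channels \cite{GSV,AW}. Pinning goes back to Montanari \cite{Montanari} and to Raghavendra and Tan \cite{RT}. The telescoping sum in Lemma \ref{lem:pin} is the known proof of its multivariate form, see \cite{MR} and \cite[Lemma 6.8]{WYYZ}. The lower bound in Theorem \ref{thm:cond}a) rests on the concentration of the planted free entropy, as in \cite{CKPZ,PP}. The upper bound uses a discrete analogue of the innovations process of filtering theory \cite{Kailath}, built by stepwise optimal coupling as in \cite{Marton}. We do not know of an earlier use of it for this purpose.

\section{Outline of the Proof}\label{sec:outline}
We normalize the weights, introduce the Poisson model, and reduce Theorem \ref{thm:bethe} to three propositions.

\subsection{Normalization}
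We begin with the first order condition implied by {\bf BAL}.
\begin{observation}\label{obs:stat}
For $z\in[q]$ and $\pi\in\Pst$ we have $\E[\bm u_\pi(z)]=\frac1k\partial_z\Zb(\gamma^*)=\xi$.
\end{observation}
\begin{proof}
The first equality follows from independence and multilinearity. Since $\gamma^*>0$ maximizes $\Zb$ on the simplex, the partial derivatives at $\gamma^*$ coincide. Euler's identity $\sum_z\gamma^*(z)\partial_z\Zb(\gamma^*)=k\xi$ gives their common value.
\end{proof}
Now divide all weights by $\xi$. This does not affect the Gibbs samples, the relative entropies or the mutual information. By Observation \ref{obs:stat} and $\Lambda(xy)=x\Lambda(y)+y\Lambda(x)$, it replaces $V$ by $V-d\ln\xi$ and $F$ by $F/\xi-\ln\xi$. So {\bf POS} is preserved, and each of $\E[\phi(\G)]$, $\E[\phi(\G^*)]$, $\phia$, $\Bup$ and $\frac d{k\xi}\E[\Lambda(\bm\psi(\bm\tau))]$ decreases by $\frac dk\ln\xi$. Thus we may and do assume that
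\[
\xi=1,\qquad \phia=0,\qquad \Delta=\Bup,\qquad 1/K\le\bm\psi\le K,\quad\text{where }K=\psi_\uparrow^2.
\]
\begin{observation}\label{obs:defect}
We have $\Zb(\gamma_\sigma)\le1$ for all $\sigma$. The expectations of $1-\Zb(\gamma_{\gt})$, $-\ln\Zb(\gamma_{\gt})$ and $1/\Zb(\gamma_{\gt})-1$ are $\cO(1/n)$.
\end{observation}
\begin{proof}
The first claim is the definition of $\xi$. Given that the entries of $\bm v$ are distinct, $\gt_{\bm v}$ has law $\gamma^{*\otimes k}$. Hence $\E[\Zb(\gamma_{\gt})]=\E[\bm\psi(\gt_{\bm v})]\ge1-\binom k2/n$. Finally, $0\le-\ln x\le1/x-1\le K(1-x)$ on $[1/K,1]$.
\end{proof}

\subsection{Poisson Observations}
From now on a \emph{factor} may be any function $f:[q]^n\to[0,K]$, and an \emph{intensity} is a finite measure $\nu$ on the set of factors. The \emph{null process} $\X$ is the Poisson process with intensity $\nu$. The \emph{observation} of $\sigma$ is the Poisson process with intensity $f(\sigma)\nu(\dd f)$. Its density with respect to $\X$ is
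\begin{equation}\label{eq:L}
L_X(\sigma)=\exp\Big(\int(1-f(\sigma))\,\nu(\dd f)\Big)\prod_{f\in X}f(\sigma).
\end{equation}
For a law $\mu$ on $[q]^n$ write $\av g_\mu=\sum_\sigma\mu(\sigma)g(\sigma)$. If $\X^*$ is the observation of a sample from $\mu$, then $\X^*$ has density $\av{L_X}_\mu$, and the \emph{posterior} $\bm\mu^\nu$ of the sample given $\X^*$ is proportional to $\mu(\sigma)L_{\X^*}(\sigma)$. In particular $\E[\bm\mu^\nu]=\mu$. We study
\[
\Phi_\mu(\nu)=D(\X^*\|\X)=\E\big[\ln\av{L_{\X^*}}_\mu\big]=\E\big[\Lambda(\av{L_{\X}}_\mu)\big],
\]
and we write $\Phi_n$ for $\Phi_\mu$ with $\mu=\gamma^{*\otimes n}$. Let $\alpha_n$ be the law of the factor $\sigma\mapsto\bm\psi(\sigma_{\bm v})$.
\begin{proposition}\label{prop:transfer}
The quantities $\E[\ln Z(\G^*)]$, $D(\G^*\|\G)$ and $\Phi_n(\frac{dn}k\alpha_n)$ differ by $\cO(1)$.
\end{proposition}

\subsection{The Two Bounds}
Interpolation gives the lower bound. This is the only step that uses {\bf POS}.
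\begin{proposition}\label{prop:lower}
For $\pi\in\Pst$ we have $\Phi_n(\frac{dn}k\alpha_n)\ge nB(\pi)-Cn^{2/3}$.
\end{proposition}
Adding the variables one at a time gives the upper bound.
\begin{proposition}\label{prop:upper}
We have $\Phi_n(\frac{dn}k\alpha_n)\le n\Bup(d)+Cn^{2/3}$.
\end{proposition}
Theorem \ref{thm:bethe} is immediate from these three propositions.

\section{Preparations}
\subsection{Results from the Literature}
We write $\|\cdot\|$ for the total variation norm of a signed measure, which is the $\ell^1$-norm on a finite set. We use the chain rules for entropy and relative entropy, the convexity of the latter, and the standard inequalities
\begin{equation}\label{eq:std}
\tfrac12\|P-Q\|^2\le D(P\|Q)\le\int\Big(\frac{\dd P}{\dd Q}-1\Big)^2\dd Q,\qquad
\int g\,\dd P\le D(P\|Q)+\ln\int e^g\,\dd Q
\end{equation}
for laws $P\ll Q$ and bounded $g$, see \cite{BLM}. In Section \ref{sec:rest} we also use the bounded differences inequality \cite[Section 6.1]{BLM}: if $\bm g$ is a function of independent variables and the $i$-th of them changes it by at most $c_i$, then $\ln\E[e^{t(\bm g-\E\bm g)}]\le t^2\sum_ic_i^2/8$ for $t\in\R$.

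The union of independent Poisson processes is a Poisson process whose intensity is the sum of the intensities. The law of the null process is given by
\begin{equation}\label{eq:series}
\E[g(\X)]=e^{-\|\nu\|}\sum_{m\ge0}\frac1{m!}\int g(f_1,\dots,f_m)\,\nu(\dd f_1)\cdots\nu(\dd f_m),
\end{equation}
see \cite{LP}. Comparing this formula for the two intensities yields \eqref{eq:L}.

\subsection{Changing the Intensity}
Let $\ell(x)=\Lambda(x)-x+1$. This function is convex, non-negative and bounded on $[0,K]$.
\begin{lemma}\label{lem:calculus}
Let $\mu$ be a law on $[q]^n$ and let $\nu,\nu',\nu_0,\nu_1$ be intensities.
\begin{enumerate}
\item We have $\Phi_\mu(\nu+\nu')=\Phi_\mu(\nu)+\E[\Phi_{\bm\mu^\nu}(\nu')]$.
\item With $\nu_t=(1-t)\nu_0+t\nu_1$ we have
\[
\Phi_\mu(\nu_1)-\Phi_\mu(\nu_0)=\int_0^1\E\Big[\int\ell\big(\av f_{\bm\mu^{\nu_t}}\big)\,(\nu_1-\nu_0)(\dd f)\Big]\dd t.
\]
\item The function $\Phi_\mu$ is non-decreasing, and $|\Phi_\mu(\nu_1)-\Phi_\mu(\nu_0)|\le C\|\nu_1-\nu_0\|$.
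\item We have $\Phi_\mu(\nu)\ge\int\ell(\av f_\mu)\,\nu(\dd f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The observation for $\nu+\nu'$ is the union of observations $\X^*$ for $\nu$ and $\bm Y^*$ for $\nu'$, which are independent given the sample. The densities \eqref{eq:L} multiply, and $\av{L_{\X^*}L_{\bm Y^*}}_\mu=\av{L_{\X^*}}_\mu\av{L_{\bm Y^*}}_{\bm\mu^\nu}$. Given $\X^*$, the sample has law $\bm\mu^\nu$. Taking logarithms and expectations gives Part a).

For Part b) let $\dot\nu=\nu_1-\nu_0$, and let $S=S_t(X)=\av{L_X}_\mu$ for the intensity $\nu_t$. If $S=0$, then $S$ stays zero when we vary $t$ or add a point to $X$, so such $X$ do not contribute. Otherwise let $x_f=\av{fL_X}_\mu/S$ be the posterior mean of $f$. Adding the point $f$ to $X$ turns $S$ into $Sx_f$, and $\partial_tS=S\int(1-x_f)\dot\nu(\dd f)$. We differentiate \eqref{eq:series} for $g=\Lambda(S_t)$ term by term, which is allowed because $g$ and $\partial_tg$ grow at most exponentially in $m$. With $\X$ the null process for $\nu_t$, this gives
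\[
\frac{\dd}{\dd t}\Phi_\mu(\nu_t)
=\E\int\big[\Lambda(Sx_f)-\Lambda(S)+(1+\ln S)S(1-x_f)\big]\dot\nu(\dd f)
=\E\Big[S\int\ell(x_f)\,\dot\nu(\dd f)\Big].
\]
Since $S$ is the density of the observation, Part b) follows. Part c) follows from Part b) and $0\le\ell\le C$. Part d) follows from Part b) for $\nu_0=0$, Jensen's inequality and $\E[\bm\mu^{t\nu}]=\mu$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:transfer}}
Let $\lambda=dn/k$, and let $\X^*$ be the observation of $\gt$ with intensity $\lambda\alpha_n$. We regard it as a factor graph, so that $\psi_{\X^*}$ and $Z(\X^*)$ are defined. Let $(\bm Y^*,\bm Y)$ stand for either $(\X^*,\X)$ or $(\G^*,\G)$. Given $\gt=\sigma$, the density of $\bm Y^*$ with respect to $\bm Y$ is $e^W\psi_Y(\sigma)$, where
\[
W=\lambda(1-\Zb(\gamma_\sigma))\qquad\text{or}\qquad W=-m\ln\Zb(\gamma_\sigma),
\]
respectively, and $m$ is the number of factors of $Y$. By Observation \ref{obs:defect} we have $W\ge0$, and $\E[W]=\cO(1)$ when $W$ is evaluated at $(\gt,\bm Y^*)$. Let $\tilde Z$ be the unconditional density of $\bm Y^*$ with respect to $\bm Y$. Bayes' formula and Jensen's inequality give
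\[
1\ge Z(\bm Y^*)/\tilde Z(\bm Y^*)=\E[e^{-W}\mid\bm Y^*]\ge\exp(-\E[W\mid\bm Y^*]).
\]
Hence $0\le D(\bm Y^*\|\bm Y)-\E[\ln Z(\bm Y^*)]\le\E[W]=\cO(1)$ in both cases.

Given $\gt=\sigma$, the graph $\X^*$ consists of $\Po(\lambda\Zb(\gamma_\sigma))$ independent factors with density $\rho_\sigma$, and $\G^*$ consists of $\Po(\lambda)$ such factors. So $\G^*$ arises from $\X^*$ by adding $\lambda\E[1-\Zb(\gamma_{\gt})]=\cO(1)$ factors on average. Each of them changes $\ln Z$ by at most $\ln K$.\qed

\section{The Bethe Formula}\label{sec:bethe}
\subsection{Pinning}
For a law $\mu$ on $[q]^n$ let $\mu|_v$ be the law of $\sigma_v$ under $\mu$, and let $\bar\mu=\frac1n\sum_i\mu|_i=\av{\gamma_\sigma}_\mu$. We shift the marginals so that their average is exactly $\gamma^*$. Let
\[
\theta=\min_z\frac{\gamma^*(z)}{\bar\mu(z)}\in(0,1],\qquad
\hat\mu_i=\theta\mu|_i+(\gamma^*-\theta\bar\mu).
\]
Each $\hat\mu_i$ is a law on $[q]$, and the empirical distribution $\hat\pi$ of $\hat\mu_1,\dots,\hat\mu_n$ lies in $\Pst$. The minimum is attained at a color with $\bar\mu(z)\ge\gamma^*(z)\ge\psi_\downarrow$, so
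\begin{equation}\label{eq:shift}
\|\hat\mu_i-\mu|_i\|\le2(1-\theta)\le2\psi_\uparrow\|\bar\mu-\gamma^*\|\le2\psi_\uparrow\av{\|\gamma_\sigma-\gamma^*\|}_\mu.
\end{equation}
Let $\eta_n$ be the intensity that puts unit mass on each of the $qn$ indicators $\sigma\mapsto\mathbf 1\{\sigma_i=z\}$. The observation with intensity $s\eta_n$ reveals the colors of $\Po(sn)$ independent uniform variables, the \emph{pins}.

For the next lemma and its corollary let $\nu$ be any intensity, let $\delta\in(0,1]$ and $\eps=(n\delta)^{-1/2}$, and let $\bm s$ be uniform on $[0,\delta]$. Let $\bm\mu$ be the posterior of $\gt$ for the intensity $\nu+\bm s\eta_n$, and let $\hat{\bm\mu}_i$ and $\hat{\bm\pi}$ be derived from $\bm\mu$ as above.
\begin{lemma}\label{lem:pin}
For $r\ge0$ and uniform $\bm v\in[n]^r$, independent of $\bm\mu$, we have
\[
\E\av{\|\gamma_\sigma-\gamma^*\|}_{\bm\mu}\le C\eps,\qquad
\E\Big\|\bm\mu|_{\bm v}-\bigotimes_{i\le r}\hat{\bm\mu}_{\bm v_i}\Big\|\le Cr\eps.
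\]
\end{lemma}
\begin{proof}
The first expectation equals $\E\|\gamma_{\gt}-\gamma^*\|\le\sqrt{q/n}$. In view of \eqref{eq:shift} it remains to prove the second bound with $\bm\mu|_{\bm v_i}$ in place of $\hat{\bm\mu}_{\bm v_i}$.

Let $\X^*$ be the observation for $\nu$, let $\bm w=(\bm w_1,\bm w_2,\dots)$ be independent uniform variables, and let the pins be the first $\bm j\sim\Po(\bm sn)$ of them. Consider the conditional entropies
\[
H_j=H\big(\gt_{\bm w_{j+1}}\,\big|\,\X^*,\bm w,\gt_{\bm w_1},\dots,\gt_{\bm w_j}\big).
\]
Since $\bm w$ is exchangeable and conditioning reduces entropy, we have $\ln q\ge H_0\ge H_1\ge\dots\ge0$. Given $\bm j=j$ we may take $\bm v=(\bm w_{j+1},\dots,\bm w_{j+r})$, and the chain rule gives
\[
T_j:=\E\Big[D\Big(\bm\mu|_{\bm v}\Big\|\bigotimes_{i\le r}\bm\mu|_{\bm v_i}\Big)\,\Big|\,\bm j=j\Big]=\sum_{i=0}^{r-1}(H_j-H_{j+i}).
\]
The sum over $j\ge0$ telescopes, so $\sum_jT_j\le\sum_{i<r}i\ln q=\binom r2\ln q$. Moreover, for every $j$,
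\[
\mathbb P[\bm j=j]=\frac1{n\delta}\int_0^{n\delta}e^{-x}\frac{x^j}{j!}\,\dd x\le\eps^2.
\]
Hence $\E[T_{\bm j}]\le\eps^2\binom r2\ln q$. The first inequality in \eqref{eq:std} and Jensen's inequality finish the proof.
\end{proof}

Besides $\alpha_n$ we need two more laws on factors. For $\pi\in\Pst$ let $\beta_{n,\pi}$ be the law of $\sigma\mapsto\bm u_\pi(\sigma_{\bm i})$, where $\bm i\in[n]$ is uniform and independent of $\bm u_\pi$. Let $\kappa_n$ be the law of the factor $\sigma\mapsto\bm\psi(\sigma_{\bm v})$ on $[q]^{n+1}$, where $\bm v$ is uniform among the tuples in $[n+1]^k$ that contain $n+1$ exactly once.
\begin{corollary}\label{cor:increments}
The following holds.
\begin{enumerate}
\item We have $\E\int\ell(\av f_{\bm\mu})\,\alpha_n(\dd f)=\E[F(\hat{\bm\pi})]+\cO(\eps)$.
\item We have $\E\int\ell(\av f_{\bm\mu})\,\beta_{n,\pi}(\dd f)=\E[F(\hat{\bm\pi},\pi)]+\cO(\eps)$.
\item We have $\E[\Phi_{\bm\mu\otimes\gamma^*}(d\cdot\kappa_n)]=\E[V(\hat{\bm\pi})]+\cO(\eps)$.
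\end{enumerate}
\end{corollary}
\begin{proof}
In Parts a) and b) the mean $\av f_{\bm\mu}$ lies in $[1/K,K]$, where $\ell$ is Lipschitz. By Lemma \ref{lem:pin} for $r=k$ and $r=1$ we may replace it, at cost $\cO(\eps)$, by
\[
\sum_\tau\bm\psi(\tau)\prod_j\hat{\bm\mu}_{\bm v_j}(\tau_j)\qquad\text{and}\qquad\sum_z\hat{\bm\mu}_{\bm i}(z)\bm u_\pi(z),
\]
respectively. Given $\bm\mu$, the laws $\hat{\bm\mu}_{\bm v_j}$ and $\hat{\bm\mu}_{\bm i}$ are independent samples from $\hat{\bm\pi}\in\Pst$. So both expressions have conditional mean $1$, and we may replace $\ell$ by $\Lambda$. This proves Parts a) and b).

The left hand side of Part c) is $\E[\Lambda(\bm S)]$ with $\bm S=\av{L_{\X}}_{\bm\mu\otimes\gamma^*}$, where $\X$ is the null process for $d\cdot\kappa_n$ and is independent of $\bm\mu$. It has $\bm d\sim\Po(d)$ factors. Each of them contains the new variable in a uniform position, and their other neighbors form a uniform tuple $\bm v\in[n]^{(k-1)\bm d}$. For $\sigma\in[q]^n$ and $z\in[q]$, Observation \ref{obs:stat} gives
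\[
\int f(\sigma,z)\,\kappa_n(\dd f)=\tfrac1k\partial_z\Zb(\gamma_\sigma)=1+\cO(\|\gamma_\sigma-\gamma^*\|),
\]
so the exponential in \eqref{eq:L} is $\exp(\cO(\|\gamma_\sigma-\gamma^*\|))$. Let $\bm S'$ arise from $\bm S$ by dropping this exponential and replacing $\bm\mu|_{\bm v}$ by $\bigotimes_i\hat{\bm\mu}_{\bm v_i}$. Then
\[
|\bm S-\bm S'|\le CK^{\bm d}\Big(\av{\|\gamma_\sigma-\gamma^*\|}_{\bm\mu}+\Big\|\bm\mu|_{\bm v}-\bigotimes_i\hat{\bm\mu}_{\bm v_i}\Big\|\Big).
\]
Both $|\ln\bm S|$ and $|\ln\bm S'|$ are at most $C(\bm d+1)$, and hence so is $|\Lambda'|$ between $\bm S$ and $\bm S'$. Lemma \ref{lem:pin}, applied given $\bm d$, yields
\[
\E|\Lambda(\bm S)-\Lambda(\bm S')|\le C\eps\,\E[(\bm d+1)^2K^{\bm d}]=\cO(\eps).
\]
Finally, $\bm S'=\sum_z\gamma^*(z)\prod_{a\le\bm d}\bm u_a(z)$, where given $\bm\mu$ the $\bm u_a$ are independent copies of $\bm u_{\hat{\bm\pi}}$. Thus $\E[\Lambda(\bm S')]=\E[V(\hat{\bm\pi})]$.
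\end{proof}

\subsection{Interpolation: Proof of Proposition \ref{prop:lower}}
Let $\nu_0=dn\,\beta_{n,\pi}$, $\nu_1=\frac{dn}k\alpha_n$ and $\nu_t=(1-t)\nu_0+t\nu_1$. For $\nu_0$ the exponential in \eqref{eq:L} equals $1$ by Observation \ref{obs:stat}, and in the null process the variables carry independent $\Po(d)$ numbers of independent messages. So $\av{L_{\X}}_{\gamma^{*\otimes n}}$ is a product of $n$ independent copies of $\sum_z\gamma^*(z)\prod_{a\le\bm d}\bm u_a(z)$. Each of them has mean $1$, and therefore $\Phi_n(\nu_0)=nV(\pi)$.

Take $\delta=n^{-1/3}$, so that $\eps=n^{-1/3}$. By Lemma \ref{lem:calculus}c), adding $\bm s\eta_n$ to $\nu_0$ or $\nu_1$ changes $\Phi_n$ by $\cO(n\delta)$. Let $\hat{\bm\pi}_t$ belong to the intensity $\nu_t+\bm s\eta_n$. Lemma \ref{lem:calculus}b), averaged over $\bm s$, and Corollary \ref{cor:increments}a),\,b) give
\[
\Phi_n(\nu_1)=nV(\pi)+\frac{dn}k\int_0^1\E\big[F(\hat{\bm\pi}_t)-kF(\hat{\bm\pi}_t,\pi)\big]\dd t+\cO(n^{2/3}).
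\]
By {\bf POS} the integrand is at least $-(k-1)F(\pi)$.\qed

\subsection{The Aizenman--Sims--Starr Scheme: Proof of Proposition \ref{prop:upper}}
We prove the bound for $N$ variables. Fix $\delta=N^{-1/3}$, and for $n\le N$ let $\Psi_n=\E[\Phi_n(\frac{dn}k\alpha_n+\bm s\eta_n)]$.

The intensity $\frac{d(n+1)}k\alpha_{n+1}$ gives mass $\frac dk(n+1)^{1-k}$ to every neighborhood in $[n+1]^k$. The neighborhoods that avoid $n+1$ contribute $\nu=\frac{dn}k(\frac n{n+1})^{k-1}\alpha_n$. Those that contain it once contribute $d(\frac n{n+1})^{k-1}\kappa_n$, and the others have total mass $\cO(1/n)$. The pins on the variable $n+1$ have mass at most $q\delta$. So, up to signed measures of norm $\cO(\delta+1/n)$, the intensities in $\Psi_{n+1}$ and $\Psi_n$ are
\[
(\nu+\bm s\eta_n)+d\cdot\kappa_n\qquad\text{and}\qquad(\nu+\bm s\eta_n)+\frac{d(k-1)}k\alpha_n.
\]
Let $\bm\mu$ be the posterior on $[q]^n$ for the common part $\nu+\bm s\eta_n$. Its factors ignore the variable $n+1$, so $\Phi_{n+1}$ and $\Phi_n$ agree on it, and the posterior on $[q]^{n+1}$ is $\bm\mu\otimes\gamma^*$. Lemma \ref{lem:calculus}a),\,c) give
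\[
\Psi_{n+1}-\Psi_n=\E\Big[\Phi_{\bm\mu\otimes\gamma^*}(d\cdot\kappa_n)-\Phi_{\bm\mu}\Big(\frac{d(k-1)}k\alpha_n\Big)\Big]+\cO(\delta+1/n).
\]
We apply Corollary \ref{cor:increments}c) to the first term, and Lemma \ref{lem:calculus}d) with Corollary \ref{cor:increments}a) to the second. Since $\hat{\bm\pi}\in\Pst$, this yields
\[
\Psi_{n+1}-\Psi_n\le\E[B(\hat{\bm\pi})]+C\big(\delta+(n\delta)^{-1/2}\big)\le\Bup(d)+C\big(\delta+(n\delta)^{-1/2}\big).
\]
Both $\Psi_1$ and $\Bup(d)$ are $\cO(1)$. Summing over $n<N$ and using the monotonicity of $\Phi_N$, we obtain
\[
\Phi_N\big(\tfrac{dN}k\alpha_N\big)\le\Psi_N\le N\Bup(d)+C\big(N\delta+\sqrt{N/\delta}\big)=N\Bup(d)+2CN^{2/3}.
\]
This proves Proposition \ref{prop:upper} and completes the proof of Theorem \ref{thm:bethe}.\qed

\section{Relative Entropy, Condensation and Mutual Information}\label{sec:rest}
We keep the normalization $\xi=1$. Propositions \ref{prop:transfer} to \ref{prop:upper} also show that
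\begin{equation}\label{eq:KL}
D(\G^*\|\G)=n\Delta(d)+\cO(n^{2/3}).
\end{equation}

\subsection{Proof of Theorem \ref{thm:dkl}}
The density of $(\gt,\G^*_m)$ with respect to $(\bm\sigma_{\G_m},\G_m)$ is
\begin{equation}\label{eq:joint}
(\sigma,G)\mapsto Z(G)/\Zb(\gamma_\sigma)^m.
\end{equation}
Hence the relative entropy in the theorem equals $\E[\ln Z(\G^*)]-\frac{dn}k\E[\ln\Zb(\gamma_{\gt})]$, and Theorem \ref{thm:bethe} with Observation \ref{obs:defect} gives the formula. Further, $\Delta(d)=\lim_n\frac1n\Phi_n(\frac{dn}k\alpha_n)$ is non-negative and non-decreasing by Lemma \ref{lem:calculus}c).\qed

\subsection{Proof of Theorem \ref{thm:cond}}
For the upper bound we turn the planted graph into a null graph, factor by factor, while changing its joint law with the ground truth as little as possible.
\begin{lemma}\label{lem:innov}
For $m\ge0$ we have $-\E[\ln Z(\G_m)]\le CD(\G_m^*\|\G_m)+Cm/n$.
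\end{lemma}
\begin{proof}
Let $\bm y_1,\dots,\bm y_m$ be the factors of $\G^*_m$, and let $g_a$ be the density of $\bm y_a$ with respect to $R$ given $\bm y_1,\dots,\bm y_{a-1}$. With $A=K^2$, both $\rho_\sigma$ and its mixture $g_a$ take values in $[1/A,A]$. Using fresh randomness, let $\bm y'_a=\bm y_a$ with probability $\min(1,1/g_a(\bm y_a))$, and otherwise draw $\bm y_a'$ from the density proportional to $(1-g_a)_+$. Notice that $\int(g_a-1)_+\dd R=\int(1-g_a)_+\dd R$.

Given the past $(\bm y_b,\bm y_b')_{b<a}$, the factor $\bm y'_a$ has density $\min(g_a,1)+(1-g_a)_+=1$. So $\G'=(\bm y'_a)_a$ has the law of $\G_m$. Given the past and $\gt=\sigma$, the factor $\bm y'_a$ has density
\[
\rho'_a=\rho_\sigma-\frac{\rho_\sigma}{g_a}(g_a-1)_++\zeta\,(1-g_a)_+,
\]
where the normalizing number $\zeta$ lies in $[0,A]$ because $\rho_\sigma/g_a\le A$ on $\{g_a>1\}$. Thus $|\rho'_a-\rho_\sigma|\le A|g_a-1|$. With \eqref{eq:std} and $(x-1)^2\le2A\ell(x)$ on $[0,A]$ we get
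\[
D(\rho'_a\|\rho_\sigma)\le A^3\int(g_a-1)^2\dd R\le2A^4\int\ell(g_a)\,\dd R=2A^4\int\Lambda(g_a)\,\dd R.
\]
The chain rule and convexity on the left, and the chain rule on the right, now give
\[
D(\gt,\G'\|\gt,\G^*_m)\le\sum_a\E[D(\rho'_a\|\rho_{\gt})]\le2A^4D(\G^*_m\|\G_m).
\]
By \eqref{eq:joint} the left hand side equals
\[
D(\gt,\G'\|\bm\sigma_{\G_m},\G_m)-\E[\ln Z(\G')]+m\E[\ln\Zb(\gamma_{\gt})].
\]
The first term is non-negative, and the last is $\cO(m/n)$ by Observation \ref{obs:defect}.
\end{proof}
Averaging Lemma \ref{lem:innov} over $\bm m$ and using \eqref{eq:KL} gives the upper bound in Part a).

We turn to the lower bound. For fixed $\sigma$, the graph $\G^*_m(\sigma)$ has $m$ independent factors, and exchanging one of them changes $\ln Z$ by at most $2\ln K$. Changing one coordinate of $\sigma$ changes $\rho_\sigma$ by $\cO(1/n)$ in $L^1(R)$. By coupling the factors, it therefore changes $\E[\ln Z(\G^*_m(\sigma))]$ by $\cO(m/n)$. We apply the bounded differences inequality first to the factors and then to $\gt$, and obtain
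\[
\ln\E\big[\exp\big(t(\E[\ln Z(\G^*_m)]-\ln Z(\G_m^*))\big)\big]\le Ct^2(m+m^2/n),\qquad t\in\R.
\]
Since $\Zb(\gamma_\sigma)\le1$, the density of $\G^*_m$ with respect to $\G_m$ is at least $Z$. Hence $0\le D(\G_m\|\G^*_m)\le-\E[\ln Z(\G_m)]$, and the last inequality in \eqref{eq:std} yields
\[
t\big(\E[\ln Z(\G^*_m)]-\E[\ln Z(\G_m)]\big)\le-\E[\ln Z(\G_m)]+Ct^2(m+m^2/n).
\]
Let $y=-\E[\phi(\G)]\ge0$ and $x=\E[\phi(\G^*)]+y$. Averaging over $\bm m$ gives $tx\le y+Ct^2$ for all $t$, so $x^2\le4Cy$. By Theorem \ref{thm:bethe} we have $0\le\Delta(d)\le x+\cO(n^{-1/3})$. Thus $\Delta(d)^2\le Cy+Cn^{-2/3}$, which completes Part a).

For Part b) let $d'\le d$. Part a) and the monotonicity of $\Delta$ give
\[
0\le\Bup(d')-\phi_{\mathrm q\downarrow}(d')\le(1+C)\Delta(d')\le(1+C)\Delta(d),\qquad
\phia(d)-\phi_{\mathrm q\uparrow}(d)\ge c\Delta(d)^2.
\]
The assertion follows with the constant $c/(1+C)^2$.\qed

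\subsection{Proof of Theorem \ref{thm:mi}}
Given $\gt=\sigma$, the density of $\G^*$ with respect to $\G$ is the product of $\rho_\sigma$ over the factors. Hence, with $(\bm v,\bm\psi)\sim R$ independent of $\gt$,
\[
I(\gt,\G^*)+D(\G^*\|\G)=\frac{dn}k\,\E\big[\Lambda(\rho_{\gt}(\bm v,\bm\psi))\big]
=\frac{dn}k\,\E\Big[\frac{\Lambda(\bm\psi(\gt_{\bm v}))}{\Zb(\gamma_{\gt})}-\ln\Zb(\gamma_{\gt})\Big].
\]
By Observation \ref{obs:defect} the last expectation is $\E[\Lambda(\bm\psi(\gt_{\bm v}))]+\cO(1/n)$. The entries of $\bm v$ are distinct with probability $1-\cO(1/n)$, so this equals $\E[\Lambda(\bm\psi(\bm\tau))]+\cO(1/n)$. Now \eqref{eq:KL} finishes the proof.\qed

\end{document}
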